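\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\osc}{osc}

\title{Paths between antipodal solutions\\ of the symmetric binary perceptron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almost all solutions of the symmetric binary perceptron are isolated. At
low constraint density there is nevertheless a ``wide web,'' a connected
cluster of solutions of maximal diameter. Abbe, Li and Sly constructed one
at densities of order $\kappa^{10}$, where $\kappa$ is the margin, and
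asked for the threshold. We show that as $\kappa\to0$ the threshold has
order $\kappa^2\log(1/\kappa)$. For shortest paths we also find the
constant. Below $(4/\pi^2-o(1))\kappa^2\log(1/\kappa)$ some shortest path
between two antipodal vertices consists entirely of solutions, while above
$(4/\pi^2+o(1))\kappa^2\log(1/\kappa)$ none does. The results hold for
Gaussian, Bernoulli and all other subgaussian disorder.
\end{abstract}

\noindent\emph{MSC2020 subject classifications.} Primary 60K35, 60G15;
secondary 68Q87, 82B44.

\noindent\emph{Key words and phrases.} Binary perceptron, connected
component, small ball probability, second moment method, discrepancy.

\section{Introduction}

Let $G=(G_{\mu i})$ be an $m\times n$ random matrix, where
$m=\lfloor\alpha n\rfloor$, whose entries are i.i.d., centered and
subgaussian with variance one. For a margin $\kappa>0$, the solution set of
the symmetric binary perceptron is
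\begin{equation}\label{eS}
S=\bigl\{x\in\{-1,1\}^n:\ \|Gx\|_\infty\le\kappa\sqrt n\bigr\}.
\end{equation}
Two solutions are adjacent if they differ in one coordinate, and the
connected components of $S$ are called clusters. A path in the cube is a
\emph{geodesic} if it flips no coordinate twice. We are interested in
\begin{align*}
D_n&=\text{the largest Hamming diameter of a cluster},\\
L_n&=\text{the largest length of a geodesic contained in $S$},
\end{align*}
both taken to be $0$ if $S$ is empty. Thus $L_n\le D_n\le n$, and $D_n=n$
means that some solution $x$ is connected to $-x$.

The model was introduced in \cite{APZ}. For small $\kappa$ it has solutions
up to a density $\alpha$ of order $1/\log(1/\kappa)$, and at every positive
density almost all of them are isolated \cite{ALS1,PX}. Abbe, Li and Sly
\cite{ALS2} showed, for $\pm1$ entries, that nevertheless $D_n=n$ with high
probability when $\alpha$ is small enough. They called such a cluster a
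\emph{wide web}, and asked for the threshold at which it appears
(Question~1 of \cite{ALS2}). Their construction requires
$\alpha=O(\kappa^{10})$, and we are not aware of a better published bound.
Individual solutions can be found efficiently at densities of order
$\kappa^2$ \cite{BS}, while a multiple overlap gap is present at densities
of order $\kappa^2\log(1/\kappa)$ \cite{GKPX}. The latter scale also arises
in the study of local entropy \cite{BEKZ}. Chains of solutions have been
investigated by the methods of statistical physics in \cite{B1,B2}, and
\cite{B2} points out that no second moment estimate is available for the
ensembles of paths considered there.

We show that for small $\kappa$ the threshold for a wide web lies between
$0.405$ and $1.31$ times $\kappa^2\log(1/\kappa)$. We also show that the
threshold for the event $\{L_n=n\}$ is asymptotically equal to
\[
\frac4{\pi^2}\,\kappa^2\log(1/\kappa).
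\]
Section~\ref{sprelim} collects some facts about Brownian motion and vector
balancing. In Section~\ref{smain} we state the results and prove the
nonexistence statements, which need only first moments. The remaining
sections deal with existence. The main step, in Section~\ref{stwo}, bounds
the probability that two arbitrarily overlapping geodesics satisfy the same
constraint. This gives geodesics that nearly satisfy the constraints at
finitely many points (Section~\ref{sapprox}), and these are turned into
paths of solutions in Section~\ref{sexact}.

\section{Technical preliminaries}\label{sprelim}

Throughout, ``with high probability'' refers to the limit $n\to\infty$ with
$\kappa$ and $\alpha$ fixed. We write $g_1,\dots,g_n$ for the columns of
$G$, and $G_A$ for the submatrix formed by the columns in
$A\subset[n]=\{1,\dots,n\}$.

Let $X$ be a centered Gaussian element of a separable Banach space, and let
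$\mathcal C$ be a closed symmetric convex set. The function
$a\mapsto P(X+a\in\mathcal C)$ is log-concave \cite{Bor} and is largest at
$a=0$ (Anderson's inequality \cite{And}). In particular, adding an
independent term to $X$ cannot increase $P(X\in\mathcal C)$.

Let $W$ be a standard Brownian motion, and put
\[
\Lambda=\frac{\pi^2}{8\kappa^2},\qquad
Q(T)=P\Bigl(\sup_{0\le t\le T}\bigl|W(t)-\tfrac12W(T)\bigr|\le\kappa\Bigr).
\]
We write $\osc$ for the difference between the maximum and the minimum. The
following two estimates are classical.

\begin{lemma}\label{lBM}
\textup{(i)} For $T\ge0$,
$\;2e^{-\Lambda T}(1-e^{-3\Lambda T})\le Q(T)\le2e^{-\Lambda T}$.

\textup{(ii)} $\limsup_{T\to\infty}T^{-1}\log P(\osc_{[0,T]}W\le2)\le-\pi^2/8$.
\end{lemma}

\begin{proof}
Let $p_T$ be the transition density of Brownian motion killed outside
$(-\kappa,\kappa)$. The corresponding eigenvalues are $j^2\Lambda$,
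$j\ge1$, and the eigenfunctions are alternately even and odd. Conditioning
on $W(T)=-2y$ gives, for $T>0$,
\[
Q(T)=2\int_{-\kappa}^{\kappa}p_T(y,-y)\,dy
=2\sum_{j\ge1}(-1)^{j-1}e^{-j^2\Lambda T},
\]
which proves (i). For (ii), fix $\eta>0$ and a finite $\eta$-net of
$[-1,1]$. If $\osc_{[0,T]}W\le2$, then $\sup_{[0,T]}|W-y|\le1+\eta$ for
some $y$ in the net. By Anderson's inequality each of these events has
probability at most
\[
P\Bigl(\sup_{[0,T]}|W|\le1+\eta\Bigr)\le\frac4\pi e^{-\pi^2T/(8(1+\eta)^2)}.
\qedhere
\]
\end{proof}

We will use the partial coloring theorem of Lovett and Meka \cite{LM} in
the following form. If $v_1,\dots,v_m\in\R^s$, $z\in[-1,1]^s$, $t\ge0$ and
$me^{-t^2/16}\le s/16$, then there is $z'\in[-1,1]^s$, with at least half
of its coordinates equal to $\pm1$, such that
$|\langle v_\mu,z'-z\rangle|\le t\|v_\mu\|_2$ for every $\mu$. Set
\[
\psi(s)=\sqrt s\,\log(e^2n/s),\qquad 0<s\le n.
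\]
This function is increasing, and $\sum_{l\ge0}\psi((2/3)^ls)$ is at most an
absolute constant times $\psi(s)$. The next lemma follows from the usual
iteration and halving arguments of discrepancy theory.

\begin{lemma}\label{lround}
Let $m\le n$. There is $C$, depending only on the law of the entries, such
that with high probability the following hold for all nonempty
$A\subset[n]$.

\textup{(i)} For every $z\in[-1,1]^A$ there is $x\in\{-1,1\}^A$ with
$\|G_A(x-z)\|_\infty\le C\psi(|A|)$.

\textup{(ii)} For every $x\in\{-1,1\}^A$, the vectors $x_ig_i$, $i\in A$,
can be ordered so that each partial sum is within $\ell_\infty$ distance
$C\psi(|A|)$ of the segment joining $0$ to $G_Ax$.
\end{lemma}

\begin{proof}
Choose $b$ with $E\exp(G_{11}^2/b)\le2$. By Markov's inequality and a union
bound,
\begin{equation}\label{erows}
\sum_{i\in A}G_{\mu i}^2\le4b\,|A|\log(e^2n/|A|)
\qquad\text{for all $\mu$ and all nonempty $A$},
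\end{equation}
except on an event of probability at most
$\sum_{s\le n}n(e^2n/s)^{-3s}\le1/n$. Assume \eqref{erows}.

If $z$ has $s$ coordinates different from $\pm1$, apply the partial
coloring theorem to these coordinates with $t=4\sqrt{\log(16n/s)}$. This at
least halves their number, and changes $G_Az$ by $O(\psi(s))$ in
$\ell_\infty$. Iterating proves (i).

For (ii), let $s=|A|\ge2$ and group the vectors $x_ig_i$ in pairs, with at
most one left over. The differences within the pairs satisfy \eqref{erows}
with $16b$ in place of $4b$. The proof of (i) therefore applies to them,
with $z=0$. It splits $A$ into two parts of size at most
$\lceil s/2\rceil\le2s/3$ whose sums differ by $O(\psi(s))$. Each of the
two sums is then within $O(\psi(s))$ of $G_Ax/2$. Put one part before the
other and order each part recursively. The distances to the segment add up
to $O(\sum_l\psi((2/3)^ls))=O(\psi(s))$.
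\end{proof}

Our last preliminary result is an estimate of Kashin type \cite{Kas}. It
allows a small set of columns to correct any error of small Euclidean norm.

\begin{lemma}\label{lfrac}
Let $m\le n$, let $A=A_n\subset[n]$ be deterministic with
$\liminf|A|/n>0$, and let $\eta_n\to0$. With high probability, for every
$u\in\R^m$ with $\|u\|_2\le\eta_nn$ there is $z\in[-1,1]^A$ such that
$\|G_Az-u\|_\infty\le|A|^{1/2}$.
\end{lemma}

\begin{proof}
Comparing support functions, we need to show that
\begin{equation}\label{edual}
\|G_A^{\mathsf T}v\|_1+|A|^{1/2}\|v\|_1\ge\eta_nn
\qquad\text{whenever }\|v\|_2=1.
\end{equation}
We may restrict ourselves to the set $\mathcal V$ of unit vectors with
$\|v\|_1\le\eta_nn|A|^{-1/2}=o(\sqrt n)$. The variables
$\langle g_i,v\rangle$ have variance one and bounded fourth moments, so
$E\|G_A^{\mathsf T}v\|_1\ge c_0|A|$ for some constant $c_0>0$. Let
$h=\sum_{i\in A}\pm g_i$, with independent random signs. By symmetrization
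and contraction \cite{LT},
\[
E\sup_{v\in\mathcal V}
\bigl|\|G_A^{\mathsf T}v\|_1-E\|G_A^{\mathsf T}v\|_1\bigr|
\le4E\sup_{v\in\mathcal V}|\langle h,v\rangle|
\le4E\|h\|_4\,\sup_{v\in\mathcal V}\|v\|_1^{1/2}.
\]
Here we used $\|v\|_{4/3}\le\|v\|_1^{1/2}\|v\|_2^{1/2}$. Since
$E\|h\|_4=O(n^{3/4})$, the right-hand side is $o(n)$, and \eqref{edual}
follows.
\end{proof}

\section{The thresholds}\label{smain}

In both theorems below, $\kappa$ is fixed and smaller than a positive
constant that depends only on $c$ and on the law of the entries.

\begin{theorem}\label{tgeo}
\textup{(i)} If $c<4/\pi^2$ and $\alpha\le c\kappa^2\log(1/\kappa)$, then
$L_n=n$ with high probability.

\textup{(ii)} If $c>4/\pi^2$ and $\alpha\ge c\kappa^2\log(1/\kappa)$, then
$L_n\le C(c)\kappa^2n$ with high probability.
\end{theorem}

\begin{theorem}\label{tweb}
\textup{(i)} If $c<4/\pi^2$ and $\alpha\le c\kappa^2\log(1/\kappa)$, then
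$D_n=n$ with high probability.

\textup{(ii)} If $\alpha\ge1.31\,\kappa^2\log(1/\kappa)$, then
$D_n\le C\kappa^2n$ with high probability, where $C$ is an absolute
constant.
\end{theorem}

Part (i) of Theorem~\ref{tweb} follows from part (i) of
Theorem~\ref{tgeo}, which is proved in Section~\ref{sexact}. We now prove
the other two statements.

\begin{proof}[Proof of Theorem~\ref{tgeo}\textup{(ii)}]
Fix $\gamma\in(2/c,\pi^2/2)$. By Lemma~\ref{lBM}(ii) and the continuity of
$W$, we can choose first $\ell$ and then $J$ so that
\begin{equation}\label{eosc}
P\Bigl(\osc_{0\le j\le J}W(4\ell j/J)\le2\Bigr)<e^{-\gamma\ell}.
\end{equation}
Let $k=\lceil\ell\kappa^2n/J\rceil$. A geodesic of length $Jk$ in $S$,
starting at $x$, flips disjoint sets $B_1,\dots,B_J$ of size $k$ in turn.
For each row $\mu$,
\[
\osc_{0\le j\le J}\ \frac2{\kappa\sqrt n}
\sum_{i\in B_1\cup\dots\cup B_j}x_iG_{\mu i}\le2.
\]
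This condition involves only the sets $B_j$ and the signs on them, for
which there are at most $(2en/k)^{Jk}$ choices. By Lyapunov's central limit
theorem and \eqref{eosc}, for large $n$ it has probability at most
$e^{-\gamma\ell}$, uniformly over these choices. The rows are independent,
so
\[
\limsup_{n\to\infty}\frac1n\log P(L_n\ge Jk)
\le\ell\kappa^2\Bigl(\log\frac{2eJ}{\ell\kappa^2}
-c\gamma\log\frac1\kappa\Bigr).
\]
Since $c\gamma>2$, this is negative for small $\kappa$.
\end{proof}

An arbitrary path may flip the same coordinates many times. We handle this
by selecting points along it one at a time, as in the ladder form of the
overlap gap argument \cite{BH}. The balance between entropy and probability
in a single step is the one that appears in \cite{BEKZ,GKPX}.

\begin{proof}[Proof of Theorem~\ref{tweb}\textup{(ii)}]
Let $p_\eta=P(|W(1)|\le1+\eta)$. Since $\log(1/p_0)>0.3817$, we have
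$1.31\log(1/p_0)>1/2$. We can therefore choose $\eta>0$, a finite
$\eta$-net $\mathcal N$ of $[-1,1]$, and then $J$, so that
\begin{equation}\label{eJ}
\frac J2+1.31\log\bigl(|\mathcal N|\,p_\eta^J\bigr)<0.
\end{equation}
Let $k=\lceil\kappa^2n/4\rceil$. Suppose that $S$ contains a path $x(t)$
whose endpoints are at distance at least $Jk$, and put
$v(t)=(x(0)-x(t))/2\in\{-1,0,1\}^n$. Set $A_0=\varnothing$. Suppose that
$j\le J$ and that $A_{j-1}$, of size $(j-1)k$, has been defined. The number
of nonzero coordinates of $v(t)$ outside $A_{j-1}$ starts at $0$, changes
by at most one per step, and is at least $k$ at the end of the path. Let
$v_j$ be a value of $v(t)$ for which this number equals $k$, and let $A_j$
be the union of $A_{j-1}$ and the support of $v_j$. There are at most
$(en/k)^{Jk}3^{J^2k}$ possible sequences $(v_1,\dots,v_J)$.

All points of the path are solutions. Hence for each row $\mu$ there is
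$y\in\mathcal N$ such that
\[
\Bigl|y-\frac{2(Gv_j)_\mu}{\kappa\sqrt n}\Bigr|\le1+\eta,
\qquad j=1,\dots,J.
\]
Fix $y$ and the vectors $v_j$, and condition on the columns in $A_{j-1}$.
The $j$th inequality then confines a sum of $k$ independent terms, whose
variance tends to one, to an interval of length $2(1+\eta)$. By the
Berry--Esseen theorem this has probability at most $p_\eta+o(1)$,
uniformly. Therefore
\[
\limsup_{n\to\infty}\frac1n\log P(D_n\ge Jk)
\le\frac{J\kappa^2}4\log\frac{4e\,3^J}{\kappa^2}
+\alpha\log\bigl(|\mathcal N|\,p_\eta^J\bigr),
\]
which is negative for small $\kappa$ by \eqref{eJ}.
\end{proof}

\begin{remark}
Theorem~\ref{tgeo} can be read as a statement about signing and rearranging
random vectors. Minimize $\max_t\|Gx(t)\|_\infty$ over all geodesics $x(t)$
of length $n$. If first $n\to\infty$ and then $m/n\to0$, the minimum is
\[
\Bigl(\frac{\pi}{\sqrt2}+o(1)\Bigr)\sqrt{\frac{m}{\log(n/m)}}.
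\]
\end{remark}

\section{Two geodesics and one constraint}\label{stwo}

From now on $\kappa$ is small and
\[
K=\bigl\lceil\kappa^{-2}\log^3(1/\kappa)\bigr\rceil,
\]
so that $12\kappa^{-2}\le K\le\kappa^{-3}$. We will flip the coordinates in
$K$ equal blocks. If $\xi\in\R^K$ lists the normalized signed sums of one
row over the blocks, then the normalized value of that row after $j$ blocks
have been flipped is
\[
Y_j(\xi)=K^{-1/2}\Bigl(\sum_{i>j}\xi_i-\sum_{i\le j}\xi_i\Bigr),
\qquad j=0,\dots,K.
\]
It is convenient to replace the indicator of $\{\max_j|Y_j|\le\kappa\}$ by
a weight whose mean is known exactly. Let $U_\xi\in C[0,4]$ be the linear
interpolation of the values $U_\xi(4j/K)=2K^{-1/2}\sum_{i\le j}\xi_i$. Let
$\beta\in C[0,4]$ consist of independent Brownian bridges on the $K$
intervals $[4(j-1)/K,4j/K]$. Define
\[
w(\xi)=P\Bigl(\sup_{0\le t\le4}
\bigl|U_\xi(t)+\beta(t)-\tfrac12U_\xi(4)\bigr|\le\kappa\Bigr).
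\]
Since $\beta(4)=0$, this is the probability that $U_\xi+\beta$ belongs to a
fixed symmetric convex set. Thus $w$ is log-concave, and
\begin{equation}\label{esupp}
w(\xi)>0\quad\Longrightarrow\quad\max_j|Y_j(\xi)|\le\kappa.
\end{equation}
For a covariance matrix $\Sigma$, let $q(\Sigma)=Ew(\xi)$ with
$\xi\sim N(0,\Sigma)$. By Anderson's inequality $q$ is nonincreasing in the
semidefinite order, and $Ew(\xi+a)\le q(\Sigma)$ for all $a\in\R^K$. When
$\Sigma=I$, the process $U_\xi+\beta$ is a Brownian motion, so $q(I)=Q(4)$.

We need two bounds on the increase of $q$ when the covariance is reduced.
The first has the sharp constant but applies only to diagonal matrices. The
second applies to any reduction.

\begin{lemma}\label{lcov}
Let $V=\diag(1-\theta_1,\dots,1-\theta_K)$, where $\theta_i\in[0,1]$.

\textup{(i)} We have
\[
\frac{q(V)}{q(I)}\le\frac1{1-e^{-12\Lambda}}
\exp\Bigl(\frac{4\Lambda}K\sum_i\theta_i\Bigr).
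\]

\textup{(ii)} If $0\preceq M\preceq I$, then
$q\bigl(V^{1/2}(I-M)V^{1/2}\bigr)\le K^{7\tr M}q(V)$.
\end{lemma}

\begin{proof}
Let $\xi\sim N(0,V)$. By Anderson's inequality, multiplying the $i$th
bridge in $\beta$ by $\sqrt{1-\theta_i}$ can only increase the probability
that defines $q(V)$. After this change $U_\xi+\beta$ is a time-changed
Brownian motion, run for a total time $T=4-(4/K)\sum_i\theta_i$. Hence
$q(V)\le Q(T)$, and (i) follows from Lemma~\ref{lBM}(i).

For (ii), set $f(\xi)=w(V^{1/2}\xi)$. Each bridge leaves
$[-\kappa/2,\kappa/2]$ with probability at most
$2e^{-\kappa^2K/8}\le1/2$. Since $|Y_j(a)|\le\|a\|_2$ and
$K^{-1/2}\le\kappa/2$, it follows that $w(a)\ge2^{-K}$ whenever
$\|a\|_2\le K^{-1/2}$. By log-concavity,
\begin{equation}\label{eshift}
f\bigl((1-1/K)\xi+h\bigr)\ge f(\xi)^{1-1/K}f(Kh)^{1/K}\ge\tfrac12f(\xi)
\qquad\text{if }\|h\|_2\le K^{-3/2}.
\end{equation}
Let $\mathcal U$ be the span of the eigenvectors of $M$ with eigenvalue
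greater than $1/2$. Its dimension $r$ is at most $2\tr M$. Let $\zeta$ and
$\zeta'$ be independent standard Gaussian vectors in $\mathcal U^\perp$ and
$\mathcal U$, respectively. Deleting the $\mathcal U$-component of an
$N(0,I-M)$ vector can only increase the mean of $f$. Since
$(1-x)^{-1/2}\le e^x$ on $[0,1/2]$, the density of the remaining component
is at most $e^{\tr M}$ times that of $\zeta$. Therefore
\begin{equation}\label{edrop}
q\bigl(V^{1/2}(I-M)V^{1/2}\bigr)\le e^{\tr M}Ef(\zeta).
\end{equation}
If $r=0$, then $Ef(\zeta)=q(V)$ and we are done. Suppose that $r\ge1$. The
density of $(1-1/K)\zeta$ is at most $(1-1/K)^{-K}\le4$ times that of
$\zeta$. Together with \eqref{eshift}, this gives
$Ef(\zeta+h)\ge Ef(\zeta)/8$ for $\|h\|_2\le K^{-3/2}$. Also,
$P(\|\zeta'\|_2\le K^{-3/2})\ge(2K^2)^{-r}$, as one sees by requiring each
coordinate of $\zeta'$ to be at most $K^{-2}$ in absolute value. Hence
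\[
q(V)=Ef(\zeta+\zeta')\ge(16K^2)^{-r}Ef(\zeta).
\]
Now (ii) follows from \eqref{edrop}, because $e(16K^2)^2\le K^7$ for
$K\ge12$.
\end{proof}

The overlap of two geodesics will be described by a $K\times K$ matrix $R$.
Its large and small entries play different roles. For $\eps\in(0,1/9)$, put
\[
s_1(R)=\sum_{|R_{ij}|>K^{-\eps}}|R_{ij}|,\qquad
s_2(R)=\sum_{|R_{ij}|\le K^{-\eps}}R_{ij}^2.
\]

\begin{proposition}\label{ptwo}
Suppose that every row and every column of $R$ has $\ell_1$ norm at most
one. Let $\xi,\xi'$ be jointly Gaussian, each with law $N(0,I)$, and with
$E\xi_i\xi'_j=R_{ij}$. Define $\rho(R)=E[w(\xi)w(\xi')]/q(I)^2$. If
$\kappa<\kappa_0(\eps)$, then
\begin{equation}\label{etwo}
\log\rho(R)\le(1+4\eps)\frac{\pi^2}{2\kappa^2K}\,s_1(R)
+\frac{7\log K}{\eps^2}\,s_2(R).
\end{equation}
\end{proposition}

\begin{proof}
We first split $R$ into two parts. Mark all entries with
$|R_{ij}|>K^{-\eps}$. By a line we mean a row or a column, and its marked
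mass is the sum of the absolute values of its marked entries. As long as
some line has marked mass greater than $1-\eps$ and contains an unmarked
entry, mark that entire line. Suppose that this happens $h$ times, and let
$s$ be the final marked mass of the whole matrix. Each step adds at most
$\eps$, so $s\le s_1(R)+\eps h$. Each entry lies on two lines, so
$(1-\eps)h\le2s$. Hence
\begin{equation}\label{emass}
s\le\frac{1-\eps}{1-3\eps}\,s_1(R)\le(1+3\eps)s_1(R).
\end{equation}

Let $\theta_i$ and $\theta'_j$ be the final marked masses of row $i$ and
column $j$. If $(i,j)$ is unmarked, both are at most $1-\eps$, and we set
\[
\widehat R_{ij}=\frac{R_{ij}}{\sqrt{(1-\theta_i)(1-\theta'_j)}}.
\]
For marked entries we set $\widehat R_{ij}=0$. Let
$M=\widehat R\widehat R^{\mathsf T}$ and $V=\diag(1-\theta_i)$. Then
$\tr M\le\eps^{-2}s_2(R)$. The unmarked entries have mass at most
$1-\theta_i$ in row $i$ and at most $1-\theta'_j$ in column $j$. By the
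Cauchy--Schwarz inequality, with sums over the unmarked entries,
\[
\Bigl(\sum\widehat R_{ij}u_iv_j\Bigr)^2
\le\sum\frac{|R_{ij}|u_i^2}{1-\theta_i}\,
\sum\frac{|R_{ij}|v_j^2}{1-\theta'_j}\le\|u\|_2^2\|v\|_2^2.
\]
Thus $0\preceq M\preceq I$.

Next, fix a column $j$. The absolute values of its marked entries, together
with the number $1-\theta'_j$, add up to one. Using them as weights in the
Cauchy--Schwarz inequality gives
\[
\Bigl(\sum_iR_{ij}u_i\Bigr)^2
\le\sum_{i:\,(i,j)\text{ marked}}|R_{ij}|u_i^2
+\Bigl(\sum_i\widehat R_{ij}\sqrt{1-\theta_i}\,u_i\Bigr)^2.
\]
Summing over $j$, we obtain
\[
I-RR^{\mathsf T}\succeq V^{1/2}(I-M)V^{1/2}.
\]

Conditionally on $\xi'$, the vector $\xi$ is Gaussian with covariance
$I-RR^{\mathsf T}$. Anderson's inequality and Lemma~\ref{lcov}(ii) now give
\[
\rho(R)\le\frac{q(I-RR^{\mathsf T})}{q(I)}
\le K^{7\eps^{-2}s_2(R)}\,\frac{q(V)}{q(I)}.
\]
If $s_1(R)=0$, then $V=I$ and \eqref{etwo} follows. Otherwise
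$s_1(R)\ge1/K$, and since $K\le\kappa^{-3}$ we have, for small $\kappa$,
\[
-\log(1-e^{-12\Lambda})\le\eps\,\frac{4\Lambda}K\,s_1(R).
\]
In this case \eqref{etwo} follows from Lemma~\ref{lcov}(i) and
\eqref{emass}, because $\sum_i\theta_i=s$ and
$4\Lambda=\pi^2/(2\kappa^2)$.
\end{proof}

\section{Approximate geodesics}\label{sapprox}

In this section $G$ has $N=Kk$ columns, and $k\to\infty$ with $\kappa$
fixed. Implied constants may depend on $\kappa$. Let $\Omega$ be the set of
all $\omega=(x;B_1,\dots,B_K)$, where $x\in\{-1,1\}^N$ and the sets $B_j$
form a partition of $[N]$ into blocks of size $k$. Put
\[
\xi^\mu_j(\omega)=k^{-1/2}\sum_{i\in B_j}x_iG_{\mu i},\qquad
Y^\mu_j(\omega)=Y_j(\xi^\mu(\omega))=N^{-1/2}(Gx^{(j)})_\mu,
\]
where $x^{(j)}$ is obtained from $x$ by flipping $B_1,\dots,B_j$. We
measure the smallest total violation of the constraints by
\[
\Delta=\min_{\omega\in\Omega}\Bigl(\sum_{\mu=1}^m\sum_{j=1}^K
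\bigl(|Y_j^\mu(\omega)|-\kappa\bigr)_+^2\Bigr)^{1/2}.
\]

\begin{proposition}\label{papprox}
Let $0<c<4/\pi^2$, $\kappa<\kappa_0(c)$ and
$m\le c\kappa^2\log(1/\kappa)N$.

\textup{(i)} If the entries of $G$ are Gaussian, then
$E\Delta^2=O(\log N)$.

\textup{(ii)} In general, $E\Delta^2=o(N)$.
\end{proposition}

\begin{proof}
For part (i) we combine the second moment method with concentration of
measure, following Frieze \cite{Fri}. Choose $\eps\in(0,1/9)$ with
\begin{equation}\label{eeps}
(1+4\eps)c\pi^2/4\le1-2\eps.
\end{equation}
Let $Z=\sum_{\omega\in\Omega}\prod_{\mu\le m}w(\xi^\mu(\omega))$. If
$\omega,\omega'$ are independent and uniform on $\Omega$, then
\begin{equation}\label{eratio}
\frac{EZ^2}{(EZ)^2}=E\rho(R)^m,\qquad
R_{ij}=\frac1k\sum_{l\in B_i\cap B'_j}x_lx'_l.
\end{equation}
The matrix $R$ satisfies the assumption of Proposition~\ref{ptwo}.

Let $p_{ij}^{\pm}$ be the proportion of $l\in[N]$ for which
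$l\in B_i\cap B'_j$ and $x_lx'_l=\pm1$. Let $\mathcal I(p)$ be the relative
entropy of $p$ with respect to the uniform law on $2K^2$ points. If the
block labels were i.i.d.\ uniform, a given $p$ would have probability at
most $e^{-N\mathcal I(p)}$. Conditioning on equal block sizes costs a
factor polynomial in $N$, and there are polynomially many values of $p$.
Thus \eqref{eratio} is at most polynomial in $N$, provided that
\begin{equation}\label{ecompare}
\frac mN\log\rho(R)\le\mathcal I(p)\qquad\text{for every }p.
\end{equation}

To prove \eqref{ecompare}, set $z_{ij}^\pm=2K^2p_{ij}^\pm$, so that
$z_{ij}^+-z_{ij}^-=2KR_{ij}$. The quantity $\mathcal I(p)$ is the average
of $z\log z-z+1$ over these $2K^2$ numbers. We have
$z\log z-z+1\ge tz-e^t+1$ for all real $t$. Applying this to $z_{ij}^\pm$
with $t=\pm t_{ij}$ gives
\[
\mathcal I(p)\ge\frac1{K^2}\sum_{i,j}
\bigl(t_{ij}KR_{ij}-\cosh t_{ij}+1\bigr).
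\]
If $|R_{ij}|>K^{-\eps}$, take $t_{ij}=\pm(1-\eps)\log K$ with the sign of
$R_{ij}$. Then $\cosh t_{ij}\le K^{1-\eps}\le K|R_{ij}|$. Otherwise take
$t_{ij}=K^\eps R_{ij}\in[-1,1]$, and use $\cosh t_{ij}-1\le t_{ij}^2$. For
small $\kappa$ we obtain
\begin{equation}\label{eentropy}
K\mathcal I(p)\ge(1-2\eps)(\log K)\,s_1(R)+\tfrac12K^\eps s_2(R).
\end{equation}
On the other hand, $Km/N\le\log^4(1/\kappa)$. Proposition~\ref{ptwo} and
\eqref{eeps} therefore give
\[
K\,\frac mN\log\rho(R)\le(1-2\eps)\,2\log(1/\kappa)\,s_1(R)
+21\eps^{-2}\log^5(1/\kappa)\,s_2(R).
\]
Since $K\ge\kappa^{-2}$, comparison with \eqref{eentropy} proves
\eqref{ecompare} for small $\kappa$.

By \eqref{esupp} and the Cauchy--Schwarz inequality,
$P(\Delta=0)\ge P(Z>0)\ge N^{-O(1)}$. As a function of $G$, the variable
$\Delta$ is $\sqrt K$-Lipschitz for the Frobenius norm. Gaussian
concentration gives $P(\Delta=0)\le\exp(-(E\Delta)^2/(2K))$ and
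$\operatorname{Var}\Delta\le K$. This proves (i).

For part (ii) we use Lindeberg's replacement method, as in \cite{Cha}. With
$u=(|y|-\kappa)_+$, let $\varphi(y)=u^4/(1+u^2)$. This function is $C^3$,
its first three derivatives are $O(1+\varphi)$, and for every $\eta>0$,
\begin{equation}\label{ephi}
\varphi(y)\le u^2\le\eta^2+(1+\eta^{-2})\varphi(y).
\end{equation}
Put $H_\mu(\omega)=\sum_{j=1}^K\varphi(Y^\mu_j(\omega))$ and
$H=\sum_\mu H_\mu$. By \eqref{ephi} it is enough to show that
$E\min_\Omega H=o(N)$. For Gaussian entries this follows from (i). For
fixed $\gamma>0$, let
\[
F=-\frac1\gamma\log\sum_{\omega\in\Omega}e^{-\gamma H(\omega)},
\qquad\text{so that}\qquad
0\le\min_\Omega H-F\le\frac{N\log(2K)}\gamma.
\]
Let $\langle\cdot\rangle$ denote the average over $\Omega$ with weights
proportional to $e^{-\gamma H}$. Let $\langle\cdot\rangle_\mu$ denote the
same average with $H-H_\mu$ in place of $H$. For $r=1,2,3$, the $r$th
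derivative of $H_\mu$ in $G_{\mu i}$ is $O(N^{-r/2}(1+H_\mu))$. Hence
\begin{equation}\label{ethird}
\Bigl|\frac{\partial^3F}{\partial G_{\mu i}^3}\Bigr|
\le C_\gamma N^{-3/2}\bigl\langle(1+H_\mu)^3\bigr\rangle
\le C_\gamma N^{-3/2}\bigl\langle(1+H_\mu)^3\bigr\rangle_\mu.
\end{equation}
The second inequality holds because $(1+H_\mu)^3$ and $e^{-\gamma H_\mu}$
are negatively correlated under any probability measure.

Now replace the entries of $G$ by Gaussian ones, one at a time. In each
step expand $F$ to second order about $G_{\mu i}=0$. The first two moments
of the two laws agree, so only the remainders contribute. When
$G_{\mu i}=t$, we have
$H_\mu(\omega)\le2\sum_j\widetilde Y_j(\omega)^2+2Kt^2/N$, where
$\widetilde Y_j$ is $Y_j^\mu$ with this entry set to zero. For fixed
$\omega$ these variables have uniformly bounded sixth moments, and the
weights in $\langle\cdot\rangle_\mu$ do not depend on row $\mu$. By
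\eqref{ethird}, each replacement changes $EF$ by $O_\gamma(N^{-3/2})$, and
the total change is $O_\gamma(\sqrt N)$. Consequently
\[
\limsup_{N\to\infty}\frac1NE\min_\Omega H\le\frac{\log(2K)}\gamma,
\]
and we let $\gamma\to\infty$.
\end{proof}

\section{Geodesics of solutions}\label{sexact}

It remains to remove the violations and to choose the order of the flips
within each block. For the first task we set aside a few columns, a device
that goes back to Kim and Roche \cite{KR}. In this section $C$ denotes
constants that depend only on the law of the entries.

\begin{proof}[Proof of Theorem~\ref{tgeo}\textup{(i)}]
We will show that for every $c<4/\pi^2$, small $\kappa$ and
$\alpha\le c\kappa^2\log(1/\kappa)$, there is with high probability a
geodesic of length $n$ along which
\begin{equation}\label{egoal}
\|Gx\|_\infty\le\bigl(1+C\log^{-1/2}(1/\kappa)\bigr)\kappa\sqrt n.
\end{equation}
The theorem follows by applying this with $(1-\eta)\kappa$ and
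$c/(1-\eta)^2$ in place of $\kappa$ and $c$, for a sufficiently small fixed
$\eta>0$.

Let $r=\lfloor n/K^4\rfloor$, $k=\lfloor n/K\rfloor-r$ and $N=Kk$. Divide
the last $n-N$ columns into fixed sets $A_1,\dots,A_K$, each of size $r$ or
$r+1$. Since $N/n\to1-K^{-3}$, Proposition~\ref{papprox} applies to the
first $N$ columns, with a slightly larger $c$. Let $(x;B_1,\dots,B_K)$
attain the minimum in the definition of $\Delta$. Write
\[
G_{[N]}x^{(j)}=y_j+e_j,\qquad j=0,\dots,K,
\]
where $y_j$ is the coordinatewise projection of the left-hand side onto
$[-\kappa\sqrt N,\kappa\sqrt N]$. Since $x^{(K)}=-x^{(0)}$, we have
$e_K=-e_0$. Moreover $\|e_j\|_2\le\sqrt N\Delta$. Hence there is a
deterministic sequence $\eta_n\to0$ such that
$\max_j\|e_j\|_2\le\eta_nn$ with high probability.

By Lemma~\ref{lfrac} and Lemma~\ref{lround}(i), with high probability we
can choose signs $x_i$, $i\in A_j$, such that the sums
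$\sigma_j=\sum_{i\in A_j}x_ig_i$ satisfy
\begin{equation}\label{ecorrect}
\bigl\|\sigma_j-\tfrac12(e_j-e_{j-1})\bigr\|_\infty\le C\psi(r+1),
\qquad j=1,\dots,K.
\end{equation}
This extends $x$ to a vertex $\bar x\in\{-1,1\}^n$. Let $\bar x^{(j)}$ be
obtained from $\bar x$ by flipping $B_1\cup A_1,\dots,B_j\cup A_j$. Then
\[
G\bar x^{(j)}=y_j+e_j+\sum_{l>j}\sigma_l-\sum_{l\le j}\sigma_l.
\]
If each $\sigma_l$ were equal to $(e_l-e_{l-1})/2$, the last two terms
would add up to $(e_K-e_j)/2-(e_j-e_0)/2=-e_j$. Thus \eqref{ecorrect} gives
\begin{equation}\label{eends}
\|G\bar x^{(j)}\|_\infty\le\kappa\sqrt n+CK\psi(r+1)
\le\Bigl(\kappa+\frac{C\log K}K\Bigr)\sqrt n,\qquad j=0,\dots,K.
\end{equation}

Finally, flip the coordinates of each set $B_j\cup A_j$ in the order given
by Lemma~\ref{lround}(ii). This produces a geodesic from $\bar x$ to
$-\bar x$. Between $\bar x^{(j-1)}$ and $\bar x^{(j)}$, its image under $G$
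stays within $\ell_\infty$ distance
\[
C\psi(k+r+1)\le CK^{-1/2}(\log K)\sqrt n
\le C\kappa\log^{-1/2}(1/\kappa)\sqrt n
\]
of the segment joining $G\bar x^{(j-1)}$ to $G\bar x^{(j)}$. By convexity
the bound \eqref{eends} holds on this whole segment, and \eqref{egoal}
follows.
\end{proof}

\begin{remark}
Theorem~\ref{tweb} determines the threshold for a wide web only for small
margins, and only up to a factor of less than $3.3$. A path that flips some
coordinates repeatedly may survive at densities where no long geodesic
does, and we have not determined the constant for such paths. Our
construction is not algorithmic, so it also leaves open the second part of
the question in \cite{ALS2}, namely whether the wide web and efficient
algorithms have the same threshold.
\end{remark}

\end{document}
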